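\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bt}{\bar\theta}
\newcommand{\ind}{\mathsf{I}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Hypersonic limit of Euler flows past curved wedges]{Hypersonic limit of steady compressible Euler flows past curved wedges: the Newton--Busemann law and free layers}
\author{Claude}
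\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional steady non-isentropic Euler flows past a curved wedge as the adiabatic exponent $\gamma$ tends to $1$ and the incoming Mach number tends to infinity. The wedge need not be convex or close to a straight one. If it is smooth and its Newton--Busemann pressure is positive, we construct solutions with an attached shock, and prove that their wall pressure converges uniformly to the Newton--Busemann pressure at the optimal rate $\gamma-1$. For wedges with no sign condition on this pressure, we consider arbitrary bounded entropy solutions whose horizontal velocity has a positive lower bound and whose density is at most $\exp(o(1/(\gamma-1)))$. Along subsequences they converge to measure solutions with a single concentration layer, which may leave the wedge and hit it again inelastically. The layer stays on the wedge if and only if the Newton--Busemann pressure is nonnegative. The limit is unique in that case, and for every piecewise analytic wedge.
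\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper is about a uniform supersonic stream of polytropic gas that meets a wedge at a very large Mach number. The classical theory of hypersonic flow predicts that the shocked gas collapses into an infinitely thin layer. The pressure on the wedge should then be Newton's sine-squared term plus Busemann's centrifugal correction. Where this sum would become negative, the layer should leave the wedge as a free layer (see \cite[chapter 3]{HP}). Our aim is to derive these predictions from solutions of the compressible Euler equations.

Qu, Yuan and Zhao \cite{QYZ} observed that, at fixed total energy, the hypersonic limit is the limit $\e=\gamma-1\to0$. They introduced Radon measure solutions, and proved that the piecewise constant flows past a \emph{straight} wedge converge to one. Li, Qu, Su and Yuan \cite{LQSY} proved the corresponding result for self-similar flows past straight cones. For curved wedges, Jin, Qu and Yuan \cite{JQY} constructed measure solutions of the limit problem $\e=0$, obtained the Newton--Busemann law from them, and computed free layers behind finite ramps. Their theorems do not address whether flows with $\e>0$ approach these solutions.

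The existence theory for curved wedges concerns other regimes. Chen, Zhang and Zhu \cite{CZZ} treated the full Euler system for small perturbations of a straight wedge, and the hypersonic similarity law of \cite{CKXZ} is for slender wedges. Hu and Qu \cite{HQ} constructed global flows past strongly curved wedges at large Mach number. They work with potential flow and fixed $\gamma$, and the incoming mass flux vanishes in their limit. To our knowledge, convergence to a concentration layer in the limit of \cite{QYZ} has been proved only for self-similar flows.

We prove two results. The first is that, on a smooth wedge with positive Newton--Busemann pressure, a solution with an attached shock exists for all small $\e$ and obeys the Newton--Busemann law up to an error $O(\e)$. The solution is global if the wedge is asymptotically straight. Sound waves cross the layer about $\e^{-1/2}$ times over a distance of order one, and the entropy varies by order one across it. We therefore use weighted energy estimates, in the spirit of the theory of singular limits \cite{KM}, around the formal thin layer approximation of \cite{HP}. The fluxes converge to those found in \cite{JQY}. The density, however, converges to the density of \cite{JQY} only when the wedge is straight.

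The second result identifies the limit of general $L^\infty$ entropy solutions, with no assumption on their wave structure or total variation. It covers separation and reattachment. The main observation is that for $\gamma$ near $1$ the entropy inequality almost prevents a particle from speeding up. A Jacobian identity turns this into almost monotonicity of the flow angle across streamlines. Our use of a convex envelope there is suggested by the theory of sticky particles \cite{BG}, and determinants of divergence-free tensors have been exploited in gas dynamics by Serre \cite{S}.

The second result is conditional. It assumes the bounds \eqref{H} below, which the solutions of the first result satisfy. We do not prove that entropy solutions exist for $\e>0$ beyond a separation point.

There are three further sections. In \S\ref{sec2} we formulate the problem, construct the shock solutions and find their point-wise limits. In \S\ref{sec3} we describe the limiting measure solutions and study their uniqueness. In \S\ref{sec4} we prove convergence of entropy solutions. The results are collected at the end, in Theorem \ref{thm41}.

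\section{The hypersonic limit problem for a curved wedge}\label{sec2}

\subsection{Euler flows past a curved wedge}\label{sec21}
We use the non-dimensional variables of \cite{QYZ}. The Euler system for $U=(\rho,u,v,E)^\top$ is
\begin{equation}\label{euler}
\begin{gathered}
\p_xF(U)+\p_yG(U)=0,\\
F=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uE)^\top,\qquad
G=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vE)^\top,
\end{gathered}
\end{equation}
where
\[
p=\delta\rho h,\qquad h=E-\tfrac12q^2,\qquad q=\sqrt{u^2+v^2},\qquad \delta=\frac{\e}{1+\e},\qquad \e=\gamma-1.
\]
Up to an additive constant, the entropy is $S=\log h-\e\log\rho$. The incoming state is $U_0=(1,1,0,E_0)^\top$, with $E_0'=E_0-\frac12>0$ fixed. Its pressure is $p_0=\delta E_0'$ and its Mach number is $(\e E_0')^{-1/2}$.

The gas fills $\Omega=\{0<x<L,\ y>b(x)\}$, where
\begin{equation}\label{wedge}
b\in C^{1,1}([0,L]),\qquad b(0)=0,\qquad b'(0)>0,\qquad b'\ge0.
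\end{equation}
The length $L$ is arbitrary, and finite unless stated otherwise. Put
\begin{equation}\label{NB}
\vt=\arctan b',\qquad H(x)=\int_0^x\sin\vt,\qquad
P_*=(H\sin\vt)'=\sin^2\vt+\vt'H\cos\vt.
\end{equation}
The function $P_*$ is the \emph{Newton--Busemann pressure} (see \cite[Theorem 1.1]{JQY}).

\begin{definition}[entropy solutions]\label{def21}
Let $U\in L^\infty(\Omega)$, with $\rho$ and $h$ bounded below by positive constants, and let $0\le P\in L^\infty(0,L)$. We call $U$ an entropy solution with wall pressure $P$ if
\begin{multline}\label{weak}
\int_\Omega(F(U)\varphi_x+G(U)\varphi_y)\,\dd x\dd y+\int_0^\infty F(U_0)\varphi(0,y)\,\dd y\\
+\int_0^L(0,-b',1,0)^\top\varphi(x,b(x))P\,\dd x=0
\end{multline}
for all $\varphi\in C_0^1(\{x<L\})$, and $\p_x(\rho uS)+\p_y(\rho vS)\ge0$ in $\mathcal D'(\Omega)$.
\end{definition}

The bounds in this definition may depend on $\e$ in any way. For a family $U^\e$ with $\e\to0$, the only uniform conditions we shall use are
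\begin{equation}\label{H}
u^\e\ge u_*>0,\qquad \beta_\e:=\e\big(1+\log^+\|\rho^\e\|_{L^\infty}\big)\to0,
\end{equation}
where $u_*$ is a constant.

\begin{remark}\label{rm21}
The density behind a shock is $O(1/\e)$, far below what \eqref{H} allows. The first condition cannot be relaxed to $u^\e\ge0$, even for a straight wedge of angle $\vt$. To see this, take the shock solution for a larger angle $\vt_1<\pi/2$, and fill the sector between the two angles with gas at rest at the same pressure, with $E=E_0$. This is an entropy solution with density $O(1/\e)$, and its wall pressure tends to $\sin^2\vt_1\ne P_*$.
\end{remark}

We shall work in Lagrangian coordinates ({\it cf.} \cite{W}). Write $w=\tan\theta=v/u$ and $\tau=1/(\rho u)$.

\begin{lemma}\label{lem21}
Let $U$ be an entropy solution with $u\ge u_*>0$. Then $E=E_0$, and there is a bi-Lipschitz map $(x,\psi)\mapsto(x,Y(x,\psi))$ from $(0,L)\times(0,\infty)$ onto $\Omega$. In the coordinates $(x,\psi)$ one has $S_x\ge0$ in the sense of distributions, and there are Lipschitz functions $\Phi,\Gamma$ such that
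\begin{equation}\label{pot}
\dd Y=w\,\dd x+\tau\,\dd\psi,\qquad \dd\Phi=p\,\dd x-v\,\dd\psi,\qquad
\dd\Gamma=pw\,\dd x+(u+p\tau)\,\dd\psi.
\end{equation}
On $x=0$, $(Y,\Phi,\Gamma)=(\psi,0,(1+p_0)\psi)$. On $\psi=0$, $(Y,\Phi_x,\Gamma_x)=(b,P,b'P)$.
\end{lemma}

\begin{proof}
Conservation of mass gives a Lipschitz function $\psi$ with $\dd\psi=\rho u\,\dd y-\rho v\,\dd x$. By \eqref{weak} we may take $\psi=0$ on the wedge and $\psi=y$ on $x=0$. Since $\rho u$ is bounded above and below, we can solve for $y=Y(x,\psi)$. The other three conservation laws say that $p\,\dd x-v\,\dd\psi$, $p\,\dd y+u\,\dd\psi$ and $E\,\dd\psi$ are closed, and \eqref{weak} gives the boundary values of their potentials. The last potential is independent of $x$ and equals $E_0\psi$ on $x=0$, so $E=E_0$. Finally, testing the entropy inequality with $\varphi(x,\psi(x,y))\ge0$ gives $\iint S\varphi_x\,\dd\psi\dd x\le0$.
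\end{proof}

\subsection{Existence of solutions with an attached shock}\label{sec22}
In \S\ref{sec22} and \S\ref{sec23} we take $L=\infty$ and assume that, for some $\mu\in(0,1)$,
\begin{equation}\label{glob}
\begin{gathered}
b\in C^\infty([0,\infty)),\quad b(0)=0,\quad 0<\inf b'\le\sup b'<\infty,\quad \inf P_*>0,\\
|x^k\vt^{(k)}(x)|\le C_kx^{-\mu}\qquad(x\ge1,\ k\ge1).
\end{gathered}
\end{equation}
This includes every finite wedge \eqref{wedge} with $b\in C^\infty([0,L])$ and $P_*>0$ on $[0,L]$. Indeed, $H\sin\vt$ is then increasing, so $\vt>0$. Extend $\vt$ smoothly, and multiply $\vt'$ by a cutoff $\chi$ that falls from $1$ to $0$ on $[L,L+\nu]$. For $x\ge L$ the new pressure is $\chi P_*(L)+(1-\chi)\sin^2\vt(L)+O(\nu)$, which has a positive lower bound if $\nu$ is small.

\subsubsection*{Reduction to a strip}
Behind a shock of angle $\alpha$ with upstream state $U_0$, the Rankine--Hugoniot conditions give the following values of the density, the pressure, $h$, and the flow angle $g$ (see \cite[section 2.2]{QYZ}):
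\begin{equation}\label{RH}
\begin{aligned}
\frac1{\hat\rho}&=\frac{\e}{\e+2}\Big(1+\frac{2E_0'}{\sin^2\alpha}\Big),&\quad
\hat p&=\frac{2(\e+1)\sin^2\alpha-\e^2E_0'}{(\e+1)(\e+2)},\\
\hat h&=E_0-\frac12\Big(\cos^2\alpha+\frac{\sin^2\alpha}{\hat\rho^2}\Big),&
g&=\alpha-\arctan\frac{\tan\alpha}{\hat\rho}.
\end{aligned}
\end{equation}
For $g$ in a compact subset of $(0,\pi/2)$ and $\e$ small, the last equation has a solution $\alpha=\hat\alpha(g)=g+O(\e)$. We regard $\hat\alpha,\hat p,\hat h$ as functions of $g$. They are smooth in $(g,\e)$ up to $\e=0$.

Let $y=s^\e(x)$ be the unknown shock. Since $\psi=y$ ahead of it, the shocked gas occupies $0<\psi<s^\e(x)$. Introduce
\[
t=\log s^\e(x)\in\R,\qquad \eta=\psi/s^\e(x)\in[0,1],\qquad D=\p_t-\eta\p_\eta.
\]
For any function $f(t)$ we write $f^*(t,\eta)=f(t+\log\eta)$, so that $Df^*=0$. Let $g(t)$ be the flow angle just behind the shock. Then $g^*$ is the angle at which a given streamline left the shock. Constancy of $S$ and $E$ on streamlines means that
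\begin{equation}\label{state}
h=\hat h(g^*)\big(p/\hat p(g^*)\big)^\delta,\qquad q=\sqrt{2(E_0-h)},\qquad \rho=p/(\delta h).
\end{equation}
Moreover,
\begin{equation}\label{ell}
x=e^t\ell,\qquad \ell=\ell[g](t)=\int_{-\infty}^te^{t'-t}\cot\hat\alpha(g(t'))\,\dd t'.
\end{equation}

At fixed $\psi$, \eqref{state} gives $qq_x=-p_x/\rho$ and $\rho_x=p_x/(\e h)$. Also $\p_x=e^{-t}\tan\hat\alpha(g)D$ and $\p_\psi=e^{-t}\p_\eta$. Hence the equations $v_x+p_\psi=0$ and $\tau_x=w_\psi$ become
\begin{equation}\label{sys}
\begin{cases}
a_1D\theta+\e a_2Dp+p_\eta=0,\qquad \e a_2D\theta+\e a_3Dp+\theta_\eta=0,\\
\theta(t,0)=\vt(e^t\ell),\qquad \theta(t,1)=g,\qquad p(t,1)=\hat p(g),
\end{cases}
\end{equation}
where we have added the boundary conditions, and
\[
(a_1,a_2,a_3)=\tan\hat\alpha(g)\Big(q\cos\theta,\ -\frac{h\sin\theta}{(1+\e)pq},\ \frac{h(q^2-\e h)\cos\theta}{(1+\e)^2p^2q^3}\Big).
\]
The remaining momentum equation follows from these two, because
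\[
(u+p\tau)_x-(pw)_\psi=u_x+wv_x+\tau p_x=(qq_x+p_x/\rho)/u=0.
\]
The $a_i$ are smooth functions of $\e\ge0$ and $Z=(\theta,p,g,g^*)$, as long as $\e$ is small and the angles and $p$ stay in compact subsets of $(0,\pi/2)$ and $(0,\infty)$. There $a_1$ and $a_3$ have positive lower bounds, and
\begin{equation}\label{a1}
a_1=\tan g\cos g^*\cos\theta+O(\e),\quad\text{together with all derivatives in }Z.
\end{equation}

\subsubsection*{The approximate solution}
Define
\begin{gather*}
\bt(t)=\vt(b^{-1}(e^t)),\qquad \bar a_1=\sin\bt\cos\bt^*,\qquad
\bar p=\hat p(\bt)+\bt'\int_\eta^1\bar a_1\,\dd\eta',\\
\bar Z=(\bt,\bar p,\bt,\bt^*),\qquad \bar a_i=a_i(\bar Z)\ \ (i=2,3),\qquad
\theta_1=-\int_0^\eta(\bar a_2\bt'+\bar a_3D\bar p)\,\dd\eta'.
\end{gather*}
Since $H(x)=\int_0^{b(x)}\cos\vt(b^{-1}(\psi))\,\dd\psi$, we have
\begin{equation}\label{pbar}
\bar p(\log b(x),0)=P_*(x)+O(\e).
\end{equation}
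As $\bar p$ is monotone in $\eta$, it has a positive lower bound. This is where $\inf P_*>0$ is used.

Let $\omega(t)=1/\cosh(\mu t)$. Then $|\omega'|\le\mu\omega$, and so $\eta\,\omega^*\le\omega$. By \eqref{glob}, all derivatives of positive order of $\Theta(t)=\vt(e^t)$ are $O(\omega)$. The function $\bar\ell=e^{-t}b^{-1}(e^t)$ is bounded above and below, and satisfies $\bar\ell'+\bar\ell=\cot\bt$ and $\bt=\Theta(t+\log\bar\ell)$. It follows that
\begin{equation}\label{back}
\bt',\ \bar p_t,\ \bar p_\eta,\ \theta_1,\ \p_\eta\theta_1=O(\omega),\qquad \ell[\bt]-\bar\ell=O(\e),
\end{equation}
together with all $t$-derivatives.

We take as unknowns $r(t)$ and $V=(\phi,\varpi)^\top$, where
\begin{gather*}
g=\bt+r,\qquad \theta=\bt+\zeta+\e\theta_1+\phi,\qquad p=\bar p+\e^{-1/2}\varpi,\\
\zeta=\Theta(t+\log\ell[g])-\bt,\qquad z=\ell[g]-\ell[\bt].
\end{gather*}
Put
\[
\A=\begin{pmatrix}a_1&\sqrt\e\,a_2\\ \sqrt\e\,a_2&a_3\end{pmatrix},\qquad
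J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad k=\hat p'(\bt)=\sin2\bt+O(\e).
\]
Then \eqref{sys} is equivalent to
\begin{gather}
\A DV+\e^{-1/2}JV_\eta=f,\qquad \phi|_{\eta=0}=0,\qquad \varpi|_{\eta=1}=\sqrt\e\,(k\phi|_{\eta=1}+f_3),\label{lin}\\
r=\zeta+(\e\theta_1+\phi)|_{\eta=1},\label{req}
\end{gather}
with $f=(f_1,f_2)^\top$ and
\begin{equation}\label{f}
\begin{aligned}
f_1&=-(a_1-\bar a_1)\bt'-a_1\zeta'-\e(a_1D\theta_1+a_2D\bar p),\\
f_2&=-\sqrt\e\,\big((a_2-\bar a_2)\bt'+(a_3-\bar a_3)D\bar p+a_2(\zeta'+\e D\theta_1)\big),\\
f_3&=k(\zeta+\e\theta_1|_{\eta=1})+\hat p(\bt+r)-\hat p(\bt)-kr.
\end{aligned}
\end{equation}

\subsubsection*{Uniform estimates}
We use three large parameters $K,\lambda,M$. The constants $c,C$ depend only on $E_0$, on the lower and upper bounds in \eqref{glob}, on $\mu$, and on the bounds for $\Theta^{(j)}/\omega$. The constants $C'$ may also depend on $K,\lambda,M$, and $\e$ is chosen last. Set
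\begin{gather*}
e_\lambda(t)=\exp\Big(-\lambda\int_{-\infty}^t\omega\Big),\qquad \Upsilon=1+\lambda\omega+K\omega^*,\\
|r|_j^2=\sum_{i\le j}\int_\R|\p_t^ir|^2e_\lambda\,\dd t,\qquad
\|V\|_j^2=\int_0^1|V(\cdot,\eta)|_j^2\,\dd\eta,\qquad
[f]_j=\sum_{i\le j}\|\Upsilon^{-1/2}\p_t^if\|_0.
\end{gather*}
We have $1/C'\le e_\lambda\le1$. Since $e_\lambda$ decreases, $\|r^*\|_j\le|r|_j$. The unweighted space $\X=L^2_\eta H^3_t\cap L^\infty_\eta H^2_t$ is a Banach algebra. Its norm controls the supremum of a function and of its first $t$-derivative. Also
\begin{equation}\label{emb}
\|V\|_\X\le C'(\|V\|_3+\|V_\eta\|_2),\qquad \|r\|_\X+\|r^*\|_\X\le C'|r|_3.
\end{equation}

Suppose for the moment that the wedge is straight near its tip. No constant will depend on the length of the straight part. Choose $t_0$ so negative that $\bt'$ and $\zeta$ vanish for $t\le t_0$ whenever $r$ is small. Let $\B$ be the set of $C^\infty$ pairs $(V,r)$ that vanish for $t\le t_0$ and satisfy
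\begin{equation}\label{ball}
\|V\|_3+|r|_3\le M\e,\qquad \|V_\eta\|_2+\|V_\eta\|_{L^\infty}\le\e.
\end{equation}
For such a pair, $\A,f,f_3$ are $C^\infty$ up to $\eta=0$, and $f,f_3$ vanish for $t\le t_0$.

The function $z$ solves $z'+z=\cot\hat\alpha(\bt+r)-\cot\hat\alpha(\bt)$. Differentiate $j\le3$ times and multiply by $2e_\lambda\p_t^jz$. Since $|r|+|r'|\le C'\e$, we obtain
\begin{equation}\label{z}
|(1+\lambda\omega)^{1/2}\p_t^jz|_0\le C|r|_j.
\end{equation}
For $j=0$ the same bound holds for differences. By \eqref{back} and \eqref{emb}, it follows that $Z-\bar Z$ in $\X$, and $D(Z-\bar Z)$ in $L^\infty$, have norms at most $C'\sqrt\e$. Using $D\bt^*=0$, and writing $\bar\A=\A(\bar Z)$, we get $c\le\A\le C$ and
\begin{equation}\label{A}
\begin{gathered}
\|\A-\bar\A\|_\X\le C'\sqrt\e,\qquad |\p_t^j\bar\A|\le C(\omega+\omega^*)\quad(1\le j\le3),\\
|D\A|\le C\omega+C'\sqrt\e,\qquad |\eta\A_\eta|\le C(\omega+\omega^*)+C'\sqrt\e.
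\end{gathered}
\end{equation}

\begin{lemma}\label{lem22}
There are $K$ and $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$, any $M$, and $\e$ small. Let $\A$ be formed from an element of $\B$, and let $f,f_3$ be any $C^\infty$ data vanishing for $t\le t_0$. Then the linear problem \eqref{lin} has a unique $C^\infty$ solution vanishing for $t\le t_0$, and
\begin{align}
\|V\|_0+|\phi(\cdot,1)|_0&\le C([f]_0+|f_3|_0),\label{E0}\\
\|V\|_3+|\phi(\cdot,1)|_3&\le C([f]_3+|f_3|_3)+C'\sqrt\e\,\|f\|_\X,\label{E3}\\
\|V_\eta\|_2+\|V_\eta\|_{L^\infty}&\le C'\sqrt\e\,(\|V\|_3+\|f\|_\X).\label{En}
\end{align}
\end{lemma}

\begin{proof}
1. The coefficient $\e^{-1/2}J-\eta\A$ of $V_\eta$ has one positive and one negative eigenvalue. On $\eta=0$ its quadratic form vanishes when $\phi=0$. On $\eta=1$ we have $|a_1-k/2|\le C'\e$ by \eqref{a1}, so the boundary condition gives
\begin{equation}\label{diss}
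(\e^{-1/2}J-\A)V\cdot V=(2k-a_1)\phi^2+2\phi f_3+O(\e)(\phi^2+f_3^2)\ge c\phi^2-Cf_3^2.
\end{equation}
Thus the system is symmetric hyperbolic with $C^\infty$ coefficients, the boundary is noncharacteristic, and the boundary conditions are maximal dissipative. For $C^\infty$ data vanishing in the past, such a problem has a unique $C^\infty$ solution vanishing in the past \cite{RM}. We prove the estimates on $t\le t_1$, where all norms are finite, with constants independent of $t_1$. Then we let $t_1\to\infty$.

2. Let $\Xi=K\omega\exp(K\int_{-\infty}^t\omega)$ and $\chi=-\eta(1-\eta)\Xi^*$. Multiply the system by $2e_\lambda(V+\sqrt\e\,\chi J\A V)$. The left side becomes
\[
2e_\lambda\big(\A_1V\cdot DV+(\e^{-1/2}J+\chi\A)V\cdot V_\eta\big),\qquad \A_1=\A+\sqrt\e\,\chi\A J\A,
\]
and both matrices are symmetric. Integrate by parts. The term at $t=t_1$ is nonnegative. Since $\chi=0$ at $\eta=0$ and $\eta=1$, the lateral terms are those of step 1. The interior term is $\iint e_\lambda\mathcal QV\cdot V$, with
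\[
\mathcal Q=(1+\lambda\omega)\A_1-D\A_1-\p_\eta(\chi\A).
\]
We have $K\omega\le\Xi\le C_K\omega$ and $\Xi+\Xi'\ge(1-\mu+K\omega)\Xi$. For large $K$, \eqref{A} and $\eta\omega^*\le\omega$ therefore give
\begin{align*}
-\p_\eta(\chi\A)&=(1-\eta)\big((\Xi+\Xi')^*\A+\Xi^*\eta\A_\eta\big)-\eta\,\Xi^*\A\\
&\ge cK\omega^*-C_K\omega-C'\sqrt\e.
\end{align*}
Also $|D\A_1|\le C\omega+C'\sqrt\e$. Hence $\mathcal Q\ge c\Upsilon$ if $\lambda\ge\lambda_0(K)\ge K$. The Cauchy--Schwarz inequality now yields \eqref{E0}, with $C$ independent of $K$ and $\lambda$.

3. Write the system as $V_\eta=\sqrt\e\,J(f-\A V_t+\eta\A V_\eta)$. Multiplication by $\A$ has norm at most $C'$ for $\|\cdot\|_2$. This proves the first half of \eqref{En}, and the second half follows from it and \eqref{emb}. With $\mathcal N=\|V\|_3+\|f\|_\X$, we deduce
\[
\|DV\|_2\le\|V\|_3+C'\sqrt\e\,\mathcal N,\qquad \|DV\|_{L^\infty}\le C'\mathcal N.
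\]

4. Apply \eqref{E0} to $\p_t^jV$ for $j=1,2,3$. The commutator on the boundary is bounded by $C|\phi(\cdot,1)|_{j-1}$. The interior commutator is a sum of terms $\p_t^i\A\,\p_t^{j-i}DV$ with $i\ge1$. Since $\Upsilon^{-1/2}(\omega+\omega^*)\le2K^{-1/2}$, the part $\bar\A$ contributes at most $CK^{-1/2}\|DV\|_2$. The part $\A-\bar\A$ contributes at most $C'\sqrt\e\,\mathcal N$. For this we estimate the two factors in $L^\infty\times L^2$ if $i=1$, in $L^\infty_\eta L^2_t\times L^2_\eta L^\infty_t$ if $i=2$, and in $L^2\times L^\infty$ if $i=3$. Induction on $j$ gives
\[
\|V\|_3+|\phi(\cdot,1)|_3\le C([f]_3+|f_3|_3+K^{-1/2}\|V\|_3)+C'\sqrt\e\,\mathcal N.
\]
Fixing $K$ large proves \eqref{E3}.
\end{proof}

\begin{lemma}\label{lem23}
Assume \eqref{glob}. For small $\e$, problem \eqref{sys} has a solution with $g\in C^1(\R)$, and with $\theta,p$ Lipschitz on $\R\times[0,1]$ and $C^1$ for $\eta>0$. It satisfies
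\begin{equation}\label{close}
|g-\bt|+|\theta-\vt(e^t\ell)|+|p-\bar p|\le C\e.
\end{equation}
\end{lemma}

\begin{proof}
1. First let the wedge be straight near the tip. Given $(V,r)\in\B$, form $\A,f,f_3,\zeta$. Let $V^+$ solve \eqref{lin}, and put $r^+=\zeta+(\e\theta_1+\phi^+)|_{\eta=1}$.

Note that $\zeta'=\Theta'(t+\log\ell)\,\ell^{-1}\cot\hat\alpha(g)-\bt'$. So each $\mathcal F\in\{f_1,f_2,\zeta\}$ is a function of $t$, $\eta$ and $\mathbf z=(\phi,\e^{-1/2}\varpi,r,r^*,z)$. By \eqref{a1}, \eqref{back} and \eqref{f}, for small $|\mathbf z|$,
\begin{equation}\label{F}
\mathcal F=O(\omega),\qquad \p_{\mathbf z_2}\mathcal F=O(\sqrt\e\,\omega),\qquad \mathcal F|_{\mathbf z=0}=O(\e\omega),
\end{equation}
together with all derivatives in $(t,\mathbf z)$. Thus
\[
\mathcal F=\mathcal F|_{\mathbf z=0}+\mathcal G(t,\eta,\mathbf z)\cdot\mathbf y,\qquad \mathbf y=(\phi,\varpi,r,r^*,z),
\]
where $\mathcal G$ and all its derivatives in $(t,\mathbf z)$ are $O(\omega)$. We have $\|\mathbf y\|_\X\le C'\e$ and $\|\mathbf z\|_\X\le C'\sqrt\e$. Replacing $\mathcal G$ by $\mathcal G|_{\mathbf z=0}$ therefore causes an error of at most $C'\e^{3/2}$ in $\X$.

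For $f$ we now use $\Upsilon^{-1/2}\omega\le\lambda^{-1/2}$ and $\|\mathbf y\|_3\le CM\e$. For $\zeta$, which depends only on $(t,z)$, we use \eqref{z}. The last three terms of $f_3$ together are quadratic in $r$. We find
\[
[f]_3+|\zeta|_3+|f_3|_3\le C(1+\lambda^{-1/2}M)\e+C'\e^{3/2},\qquad \|f\|_\X\le C'\e.
\]
By \eqref{E3}, $\|V^+\|_3+|r^+|_3\le C_1(1+\lambda^{-1/2}M)\e+C'\e^{3/2}$, with $C_1$ independent of $\lambda$ and $M$. Take $M=3C_1$ and $\lambda\ge\max(\lambda_0,M^2)$. Together with \eqref{En}, this shows that $(V^+,r^+)\in\B$ for small $\e$.

2. Take two elements of $\B$, and let $\Delta$ denote differences. Put $d=\|\Delta V\|_0+|\Delta r|_0$. Then $\Delta V^+$ solves \eqref{lin}, with the matrix of the first element and with data $\Delta f-\Delta\A\,DV_2^+$ and $\Delta f_3$. Here $|DV_2^+|\le C'\e$, and by \eqref{F},
\begin{gather*}
|\Delta f|\le C\omega|\Delta\mathbf y|,\qquad |\Delta\A|\le C\e^{-1/2}|\Delta\mathbf y|,\\
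|\Delta\zeta|+|\Delta f_3|\le C\omega|\Delta z|+C'\e|\Delta r|.
\end{gather*}
So \eqref{z} and \eqref{E0} give $\|\Delta V^+\|_0+|\Delta r^+|_0\le(C\lambda^{-1/2}+C'\sqrt\e)d$. Fix $\lambda$ large, so that this is at most $d/2$ for small $\e$.

The iterates starting from $(0,0)$ then converge in $L^2$. By \eqref{ball}, the iterates and their first $t$-derivatives are bounded and equicontinuous, so they converge locally uniformly. By the equation, so do the $\eta$-derivatives. The limit solves \eqref{lin}--\eqref{req} and satisfies \eqref{ball}.

3. The parameters are now fixed, so $|V|+|DV|+|r|+|f|+|f_3|\le C\e$. This bounds the first two terms of \eqref{close}. By \eqref{lin}, $|\varpi(t,1)|+|\varpi_\eta|\le C\e^{3/2}$, which bounds the third.

4. For a general wedge, put $\vt_n=\vt(0)+\chi(nx)(\vt-\vt(0))$, where now $\chi$ is a cutoff rising from $0$ to $1$ on $[1,2]$. Then $|(x\p_x)^j\vt_n|\le C_jx$ for $x\le1$ and $j\ge1$, and the Newton--Busemann pressures converge uniformly to $P_*$. So steps 1--3 apply with constants independent of $n$. The resulting $\theta_n,p_n,g_n$ are uniformly Lipschitz, and their $t$-derivatives are equicontinuous. Along a subsequence, these functions and their $t$-derivatives converge locally uniformly, and so does $\ell[g_n]$. By \eqref{sys}, the $\eta$-derivatives converge locally uniformly in $\eta>0$. The limit is the required solution.
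\end{proof}

\subsection{Point-wise limits of the shock solutions}\label{sec23}
Let $\ind_A$ be the characteristic function of a set $A$, and $\LL^2$ the Lebesgue measure. Let $\delta_W$ be arc length measure on the surface $W=\{y=b(x)\}$ of the wedge.

\begin{lemma}\label{lem24}
Assume \eqref{glob}. For small $\e$ there is an entropy solution $U^\e$ which equals $U_0$ above a $C^1$ shock $y=s^\e(x)$ issuing from the tip, and is $C^1$ between the shock and the wedge. These solutions satisfy \eqref{H}. Behind the shock, uniformly in $x>0$,
\begin{equation}\label{rate}
|P^\e-P_*|+|(s^\e)'-b'|+|\theta^\e-\vt(x)|+|q^\e-\cos\vt(b^{-1}(\psi))|\le C\e.
\end{equation}
Moreover, in the sense of vague convergence,
\begin{equation}\label{dens}
\rho^\e\ind_\Omega\LL^2\to\ind_\Omega\LL^2+w_\rho\delta_W,\qquad w_\rho(x)=\int_0^xb'\sqrt{1+b'^2}.
\end{equation}
\end{lemma}

\begin{proof}
1. Take the solution of Lemma \ref{lem23}. Formula \eqref{ell} defines $s^\e(x)=e^t$, with $(s^\e)'=\tan\hat\alpha(g)$. Define the state by \eqref{state}, and put $Y=b(x)+\int_0^\psi\tau$. Then $Y_x=w$, because $\tau_x=w_\psi$ and $w=b'$ on $\psi=0$. On $\psi=s^\e(x)$, the jump condition for mass reads $w+\tau(s^\e)'=(s^\e)'$. Hence $Y(x,s^\e(x))=s^\e(x)$. We obtain a classical solution of \eqref{euler} in $b(x)<y<s^\e(x)$ which satisfies the slip condition and \eqref{RH}. The shock is compressive, so $S$ increases across it.

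2. By \eqref{close}, $\theta^\e=\vt(x)+O(\e)$, and in particular $(s^\e)'=b'+O(\e)$. So $t=\log b(x)+O(\e)$, and \eqref{pbar} gives $P^\e=P_*+O(\e)$. By \eqref{state}, $q^\e=\cos\bt^*+O(\e)$ and $\rho^\e\le C/\e$. This proves \eqref{rate} and \eqref{H}.

3. For a test function $\varphi$, the integral of $\rho^\e\varphi$ over the shocked region is
\[
\int_0^\infty\!\!\int_0^{s^\e(x)}\frac{\varphi(x,Y)}{q^\e\cos\theta^\e}\,\dd\psi\dd x
\ \longrightarrow\ \int_0^\infty\frac{\varphi(x,b(x))}{\cos\vt(x)}\int_0^{b(x)}\frac{\dd\psi}{\cos\vt(b^{-1}(\psi))}\,\dd x.
\]
The inner integral on the right equals $w_\rho(x)$.
\end{proof}

\begin{remark}\label{rm22}
The rate in \eqref{rate} is optimal. For a straight wedge, \eqref{RH} gives $P^\e=\sin^2\vt+(2E_0'+\frac12\sin^2\vt)\e+O(\e^2)$.
\end{remark}

\begin{remark}\label{rm23}
In the measure solution of \cite{JQY}, the density has weight $b^2/H$ on $W$. By the Cauchy--Schwarz inequality, $b(x)^2\le H(x)w_\rho(x)$, with equality only if $b'$ is constant on $[0,x]$. The reason for the difference is that a measure solution assigns one velocity to each point of the layer, while \eqref{rate} shows that a shear survives in the limit. For a straight wedge, $w_\rho=x\sin\vt/\cos^2\vt$, as in \cite{QYZ}.
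\end{remark}

\section{Measure solutions with attached and free layers}\label{sec3}

From now on $L$ is finite, and we assume only \eqref{wedge}.

\subsection{Newtonian layers}\label{sec31}
A layer is described by its position $y=s(x)$ and its vertical momentum flux $N(x)$. The measure $\dd N$ is the wall pressure.

\begin{definition}[Newtonian layers]\label{def31}
Let $s$ be Lipschitz on $[0,L)$, and let $N$ be nondecreasing and right-continuous, with $s(0)=N(0)=0$. Put
\begin{equation}\label{I}
I(x)=s(x)-\int_{(0,x]}b'\,\dd N.
\end{equation}
We call $(s,N)$ a Newtonian layer if
\begin{itemize}
\item[i)] $s\ge b$, $I\ge cs$ for some $c>0$, and $N=s'I$ a.e.;
\item[ii)] at every point of $(0,L)\cap\supp\dd N$, one has $s=b$ and $N=b'I$.
\end{itemize}
\end{definition}

Condition ii) says that the wedge acts only by contact, and that the layer is tangent to the wedge just after an impact.

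Define the measure $\sigma$ by $\langle\sigma,\varphi\rangle=\int_0^L\varphi(x,s(x))\,\dd x$, and set
\begin{equation}\label{mn}
\begin{aligned}
\mathbf m&=(1,1,0,E_0)^\top\ind_{\{y>s(x)\}}\LL^2+(s,I,N,E_0s)^\top\sigma,\\
\mathbf n&=s'\,(s,I,N,E_0s)^\top\sigma.
\end{aligned}
\end{equation}
Since $\iint_{y>s}\varphi_x+\int_0^\infty\varphi(0,y)\,\dd y=\langle s'\sigma,\varphi\rangle$, integration by parts along the layer gives
\begin{multline*}
\langle\mathbf m,\varphi_x\rangle+\langle\mathbf n,\varphi_y\rangle+\int_0^\infty(1,1,0,E_0)^\top\varphi(0,y)\,\dd y\\
+\int(0,-b',1,0)^\top\varphi(x,b(x))\,\dd N=0
\end{multline*}
for all $\varphi\in C_0^1(\{x<L\})$. The measures \eqref{mn} are the pressureless fluxes of the density $\ind_{\{y>s\}}\LL^2+(s^2/I)\sigma$, with velocity $(I,N)/s$ on the layer. So they form a measure solution in the sense of \cite[Definition 3.2]{QYZ}, except that the wall force may now have atoms.

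\subsection{Attachment, separation and uniqueness}\label{sec32}
The explicit layers in a) and b) below are known (see \cite[chapter 3]{HP} and \cite{JQY}). What we need is that there are no others.

\begin{lemma}\label{lem31}
\begin{itemize}
\item[a)] There is a Newtonian layer with $s\equiv b$ if and only if $P_*\ge0$ a.e. It is then the only Newtonian layer, and $(I,N)=H(\cos\vt,\sin\vt)$, so that $\dd N=P_*\,\dd x$.
\item[b)] Suppose $P_*\ge0$ a.e.\ on $(0,x_*)$ and $P_*<0$ a.e.\ on $(x_*,L)$. Then there is exactly one Newtonian layer. It is given by {\rm a)} on $[0,x_*]$. For $x>x_*$, $N$ is constant and
\begin{equation}\label{par}
s(x)=b(x_*)-I(x_*)+\sqrt{I(x_*)^2+2N(x_*)(x-x_*)}>b(x).
\end{equation}
\item[c)] Suppose $b$ is piecewise analytic, that is, analytic on each of finitely many closed intervals covering $[0,L]$. Then there is at most one Newtonian layer.
\end{itemize}
\end{lemma}

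\begin{proof}
1. The components of $(I,N)$ tangent and normal to the wedge are
\[
T=I\cos\vt+N\sin\vt,\qquad Q=N\cos\vt-I\sin\vt.
\]
We have $Q=I\cos\vt\,(s'-b')$ a.e. By \eqref{I},
\begin{equation}\label{TQ}
\dd T=(s'\cos\vt+\vt'Q)\,\dd x,\qquad \dd Q=-(s'\sin\vt+\vt'T)\,\dd x+\frac{\dd N}{\cos\vt}.
\end{equation}
Thus $T$ is continuous, and $Q$ is continuous where $s>b$. At every point where $s=b$ we have $Q=0$. This is clear at $x=0$, and on $\supp\dd N$ it is ii). Near any other such point, $s-b$ is $C^1$ and has a minimum there. In particular, two layers that agree on $[0,x_0)$ also agree at $x_0$.

On an interval where $s=b$, we get $T'=\sin\vt$, $N=T\sin\vt$, and
\begin{equation}\label{pos}
b'\sin\vt+\vt'T=N'/\cos\vt\ge0.
\end{equation}
So $s\equiv b$ forces $T=H$ and $P_*\ge0$.

In steps 2 and 3, $(s,N)$ and $(\bar s,\bar N)$ are layers on $[0,x_1)$ that agree on $[0,x_0]$. We show that they agree on $[0,x_1)$ if $\bar s=b$ throughout $(x_0,x_1)$, or if $\bar s>b$ throughout $(x_0,x_1)$.

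2. Suppose $\bar s=b$ there. Put $z=s-b\ge0$ and $m(x)=\int_{x_0}^x(z')_+$. Then $\int_{x_0}^x|z'|\le2m(x)$, so \eqref{TQ} gives $|T-\bar T|\le Cm$. If $Q(x)>0$, let $x'$ be the supremum of the points of $[x_0,x]$ where $Q\le0$. By step 1, $Q(x')=0$, and on $(x',x]$ we have $s>b$, $\dd N=0$ and $z'>0$. By \eqref{TQ}, and \eqref{pos} for $\bar T$,
\[
Q(x)\le\int_{x'}^x\big(-z'\sin\vt-\vt'(T-\bar T)\big)\le Cx\,m(x).
\]
Since $I\ge cb\ge c'x$, it follows that $m'\le Cm$. So $m=0$, and the layers agree.

3. Suppose $\bar s>b$ there. Then $x_0>0$, since otherwise $\bar N=0$ and $\bar s=0$. Let $s_0,I_0,N_0$ be the values at $x_0$. Since $b'\ge0$ and $s'\ge0$,
\[
(I_0+s-s_0)s'\ge Is'=N\ge N_0,
\]
with equality for $\bar s$. Integration gives $s\ge\bar s>b$. Hence $\dd N=0$ on $(x_0,x_1)$, and the layers agree.

4. We next continue a layer given on $[0,x_0]$. If $s_0>b(x_0)$, we can continue it for a short distance by the free motion
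\begin{equation}\label{free}
N=N_0,\qquad (I_0+s-s_0)^2=I_0^2+2N_0(x-x_0).
\end{equation}
If $s_0=b(x_0)$, put $(\hat I,\hat N)=\big(T(x_0)+\int_{x_0}^x\sin\vt\big)(\cos\vt,\sin\vt)$. Then $\hat N=b'\hat I$ and $\hat I'=b'(1-\hat N')$. If $\hat N$ is nondecreasing on $(x_0,x_1)$, then $(b,\hat N)$ is a continuation. If $\hat N$ is strictly decreasing there, then
\[
(I_0+b-s_0)b'\le\hat Ib'=\hat N<N_0.
\]
So the curve \eqref{free} lies strictly above $b$ on $(x_0,x_1)$, and is a continuation.

Taking $x_0=0$, and then $x_0=x_*$, we obtain a) and b) from steps 2 and 3. In case c), one of these continuations is available to the right of every $x_0$, because $\hat N'$ is piecewise analytic. Two layers that agree on $[0,x_0)$ therefore agree beyond $x_0$, and hence everywhere.
\end{proof}

\section{Convergence of entropy solutions to measure solutions}\label{sec4}

Let $U^\e$ be any sequence of entropy solutions satisfying \eqref{H}. We use the coordinates of Lemma \ref{lem21}, and omit $\e$ when it is fixed. With $\Lambda=\sqrt{2E_0}/u_*$, we have
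\begin{equation}\label{bds}
\begin{gathered}
q\le\sqrt{2E_0},\qquad |w|\le\Lambda,\qquad p\tau=\delta h/u\le C\e,\\
|Y-\psi|\le\Lambda x,\qquad |\Gamma_x|\le\Lambda\Phi_x,\qquad \Phi\ge0.
\end{gathered}
\end{equation}
We work on $0<\psi<R$, with $R$ arbitrary. Constants may depend on $R,L,b,u_*,E_0$.

Call $X\in(0,L)$ \emph{regular} if two properties hold for every member of the sequence. First, the point-wise relations above and the formulas for the $\psi$-derivatives in \eqref{pot} hold a.e.\ on $x=X$. Second, $S(x,\psi)\le S(X,\psi)$ for a.e.\ $(x,\psi)$ with $x<X$. Almost every $X$ is regular. A subscript $X$ denotes restriction to $x=X$. We shall use Stokes' formula for Lipschitz functions $A,B$ on $(0,X)\times(0,R)$:
\begin{equation}\label{stokes}
\iint(A_xB_\psi-A_\psi B_x)\,\dd x\dd\psi=\oint A\,\dd B.
\end{equation}

The next lemma is the key step. It compares the velocity on $x=X$ with any other velocity field of the same speed.

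\begin{lemma}\label{lem41}
Let $X$ be regular, and let $\tilde u,\tilde v$ be measurable functions on $(0,R)$ with $\tilde u^2+\tilde v^2=q_X^2$. Suppose that $\tilde\Phi(\psi)=\Phi(X,R)+\int_\psi^R\tilde v$ is nonnegative. Then
\begin{equation}\label{key}
\int_{\{\psi<R:\ \Phi_X>\tilde\Phi\}}(\tilde u-u_X)\,\dd\psi\le\int_{\{x<X:\ \Phi(x,0)>\tilde\Phi(0)\}}b'P\,\dd x+C\beta_\e.
\end{equation}
\end{lemma}

\begin{proof}
1. For $x<X$, the inequality $S\le S_X$ reads $\log(h/h_X)\le\e\log(\rho/\rho_X)$. We also have $h-h_X\le h\log(h/h_X)$ and $\log(1/\rho_X)\le1/\rho_X\le C\tau_X$. Hence
\[
h(x,\psi)-h_X(\psi)\le\mathcal E(\psi):=C\e\big(\log^+\|\rho\|_{L^\infty}+\tau_X(\psi)\big).
\]
Since $\int_0^R\tau_X=Y(X,R)-b(X)\le C$, we have $\int_0^R\mathcal E\le C\beta_\e$.

2. Put $A=\Phi-\tilde\Phi$ and $B=\Gamma-\int_0^\psi\tilde u$. By \eqref{pot},
\begin{align*}
A_xB_\psi-A_\psi B_x&=p^2\tau+\frac pu\,(q^2-u\tilde u-v\tilde v)\\
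&\ge\frac{p}{2u}(q^2-q_X^2)=\frac pu(h_X-h)\ge-\frac{\mathcal E}{u_*}A_x.
\end{align*}
Let $\chi:\R\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$. Then $\chi(A)=0$ on $x=0$, because $\tilde\Phi\ge0$. Also $\chi(A)=0$ on $\psi=R$, because $\Phi$ increases with $x$. Apply \eqref{stokes} to $\chi(A)$ and $B$. Since $\int_0^X\chi'(A)A_x\,\dd x\le1$, we get
\[
\int_0^X\chi(A(x,0))\,b'P\,\dd x+\int_0^R\chi(A_X)(u_X+p_X\tau_X-\tilde u)\,\dd\psi\ge-C\beta_\e.
\]
Now let $\chi$ tend to $\ind_{(0,\infty)}$, and use $p\tau\le C\e$.
\end{proof}

\begin{lemma}\label{lem42}
For regular $X$ there is a nonincreasing function $\tilde w:(0,R)\to[-\Lambda,\Lambda]$ such that $\int_0^R|w_X-\tilde w|^2\,\dd\psi\le C\beta_\e$.
\end{lemma}

\begin{proof}
Use the variable $m=\int_0^\psi q_X$. As a function of $m$, $\Phi_X$ has slope $-\sin\theta_X$. Let $\tilde\Phi$ be its convex envelope in $m$, and write the slope of $\tilde\Phi$ as $-\sin\tilde\theta$. Then $\tilde w=\tan\tilde\theta$ is nonincreasing and $|\tilde w|\le\Lambda$. Also $\tilde\Phi\ge0$, and $\tilde\Phi=\Phi_X$ at both endpoints.

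Apply Lemma \ref{lem41} with $(\tilde u,\tilde v)=q_X(\cos\tilde\theta,\sin\tilde\theta)$. The set of integration on the wall is empty. So, with $O=\{\Phi_X>\tilde\Phi\}$,
\[
\int_O(\cos\tilde\theta-\cos\theta_X)\,\dd m\le C\beta_\e.
\]
The second derivative of $\sqrt{1-a^2}$ is at most $-1$, and therefore
\[
\cos\tilde\theta-\cos\theta_X\ge\tilde w(\sin\theta_X-\sin\tilde\theta)+\tfrac12(\sin\theta_X-\sin\tilde\theta)^2.
\]
On each component of $O$, $\tilde w$ is constant and $\sin\theta_X-\sin\tilde\theta$ has mean zero. Outside $O$, $\theta_X=\tilde\theta$ a.e. Hence $\int(\sin\theta_X-\sin\tilde\theta)^2\dd m\le C\beta_\e$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem43}
There are a subsequence and a Newtonian layer $(s,N)$ such that, vaguely as measures in $x<L$,
\begin{equation}\label{conv}
F(U^\e)\ind_\Omega\LL^2\to\mathbf m,\quad G(U^\e)\ind_\Omega\LL^2\to\mathbf n,\quad
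p^\e\ind_\Omega\LL^2\to0,\quad P^\e\dd x\to\dd N.
\end{equation}
\end{lemma}

\begin{proof}
1. \emph{A bound on the force.} Let $0\le\chi\in C_0^1([0,\infty))$, and let $X$ be regular. Formula \eqref{stokes} for $\chi(\psi)\Phi$ and $Y$ gives
\begin{equation}\label{vir}
\int\chi\Phi_X\tau_X\,\dd\psi=\int_0^X\!\!\int\big(\chi p\tau-(\chi\Phi)_\psi w\big)\,\dd\psi\dd x-\chi(0)\int_0^X\Phi(x,0)b'\,\dd x.
\end{equation}
Choose $\chi=1$ on $[0,\Lambda L+b(L)+1]$. Then $1\le\int\chi\tau_X\le C$ by \eqref{bds}. Since $|\Phi_\psi|\le C$, we obtain $\Phi(X,0)\le C+C\int_0^X\Phi(x,0)\,\dd x$. By Gronwall's inequality, the $\Phi^\e$ are locally uniformly bounded.

2. \emph{Compactness.} The functions $\Phi^\e$ and $\Gamma^\e+\Lambda\Phi^\e$ are monotone in $x$ and uniformly Lipschitz in $\psi$. The $Y^\e$ are monotone in $\psi$ and uniformly Lipschitz in $x$. By Helly's theorem, a subsequence of $(Y^\e,\Phi^\e,\Gamma^\e)$ converges at every point. From now on, $Y,\Phi,\Gamma$ denote the limits. For regular $X$,
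\[
u^\e_X\rightharpoonup\bar u:=\Gamma_\psi\ge u_*,\qquad v_X^\e\rightharpoonup\bar v:=-\Phi_\psi
\]
weakly-$*$ in $L^\infty$. By Lemma \ref{lem42}, the sequence $w^\e_X$ is precompact in $L^2_{\rm loc}([0,\infty))$, and its limit points are nonincreasing. Since $v^\e=w^\e u^\e$, the only possible limit point is $w:=\bar v/\bar u$. So $w^\e_X\to w_X$ strongly, and $w_X$ is nonincreasing.

It follows that $Y-\psi=\int_0^xw\,\dd x$ is nonincreasing in $\psi>0$. As $Y$ is nondecreasing in $\psi$, it is Lipschitz in $\psi>0$, with $0\le Y_\psi\le1$. Put $s(x)=Y(x,0+)$. This function is Lipschitz, $s(0)=0$, and $s\ge b$. On $[0,\infty)$, the measures $\tau_X^\e\dd\psi$ converge to $Y_\psi\dd\psi$ plus a mass $(s-b)(X)$ at $\psi=0$. The limit of \eqref{vir} is therefore
\begin{multline}\label{vir2}
\int\chi\,(\Phi Y_\psi)_X\,\dd\psi+\chi(0)\Phi(X,0)(s-b)(X)\\
=-\int_0^X\!\!\int(\chi\Phi)_\psi w\,\dd\psi\dd x-\chi(0)\int_0^X\Phi(x,0)b'\,\dd x.
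\end{multline}

3. \emph{There is a single layer.} If $\chi(0)=0$, the right side of \eqref{vir2} is nonpositive, because $w$ is nonincreasing in $\psi$. Hence $\Phi Y_\psi=0$ a.e.\ on $x=X$. Since $Y_X$ is unbounded, $\Phi_X$ has arbitrarily large zeros.

If $w_X$ were negative somewhere, it would be negative from there on. Then $\Phi_\psi=-\bar uw$ would be eventually positive, which is impossible. So $w_X\ge0$, and $\Phi_X$ is positive exactly on an interval $[0,r)$ with $r<\infty$. On $(0,r)$, $Y_X$ is constant. For $\psi>r$ and $x\le X$ we have $\Phi=0$. There $w=0$ and $Y=\psi$, and $\Gamma=\psi$ by \eqref{bds}. Continuity of $Y_X$ gives $r=s(X)$. We have proved that
\begin{equation}\label{shape}
Y=\max(\psi,s(x)),\qquad w=s'\,\ind_{\{\psi<s\}},\qquad (\bar u,\bar v)=(1,0)\ \text{ for }\psi>s.
\end{equation}

4. \emph{The equations of the layer.} Let $N$ be the right-continuous version of $\Phi(\cdot,0)$. For a.e.\ $x$,
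\[
N=\int_0^s\bar v\,\dd\psi=s'\int_0^s\bar u\,\dd\psi,\qquad \int_0^s\bar u\,\dd\psi=s-\Gamma(x,0).
\]
In particular $N(0)=0$. The boundary relations in Lemma \ref{lem21} give $P^\e\dd x\to\dd N$, and $\Gamma(x,0)=\int_{(0,x]}b'\,\dd N$ for a.e.\ $x$. So $I=\int_0^s\bar u\,\dd\psi\ge u_*s$, and condition i) of Definition \ref{def31} holds.

Now take $\chi=1$ on $[0,s(L)]$ in \eqref{vir2}. For a.e.\ $X$ this gives $N(X)(s-b)(X)=\int_0^XN(s'-b')\,\dd x$, that is, $\int_{(0,X]}(s-b)\,\dd N=0$. Hence $s=b$ on $\supp\dd N$.

5. \emph{The layer does not rebound.} Let $X$ be a regular continuity point of $N$ at which \eqref{shape} and the identities of step 4 hold. Let $x_1<X$ satisfy $N(x_1)<N(X)$. We claim that
\begin{equation}\label{claim}
s'(X)\le\max_{[x_1,X]}b'.
\end{equation}
Fix $R>s(L)$, and take $\kappa\in(0,1)$ so small that $N(x_1)<(1-\kappa)N(X)$. Apply Lemma \ref{lem41} with
\[
\tilde v=(1-\kappa)v^\e_X,\qquad \tilde u=u_X^\e\sqrt{1+(2\kappa-\kappa^2)(w_X^\e)^2}\ \ge u_X^\e.
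\]
Here $\tilde\Phi=(1-\kappa)\Phi_X^\e+\kappa\Phi^\e(X,R)\ge0$, and $\Phi^\e(X,R)\to0$. For small $\e$, the set on the left of \eqref{key} contains any given compact subset of $[0,s(X))$. The set on the right lies in $[x_1,X]$, and the integral of $P^\e$ over it tends to $\kappa N(X)$. Since $w_X^\e$ converges strongly, the limit of \eqref{key} gives
\[
I(X)\Big(\sqrt{1+(2\kappa-\kappa^2)s'(X)^2}-1\Big)\le\kappa N(X)\max_{[x_1,X]}b'.
\]
Divide by $\kappa$ and let $\kappa\to0$. As $Is'=N>0$ at $X$, we obtain \eqref{claim}.

Let $x\in(0,L)\cap\supp\dd N$. Then $N(x_1)<N(X)$ whenever $x_1<x<X$. Letting $x_1$ and $X$ tend to $x$ in \eqref{claim} gives $N(x)/I(x)\le b'(x)$. The left side is the right derivative of $s$ at $x$. The opposite inequality holds because $s(x)=b(x)$ and $s\ge b$. This proves condition ii).

6. \emph{The fluxes.} We have $\dd x\dd y=\tau\,\dd x\dd\psi$, and
\[
\tau F=(1,\ u+p\tau,\ v,\ E_0)^\top,\qquad \tau G=(w,\ v,\ vw+p\tau,\ E_0w)^\top.
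\]
For a test function $\varphi$, the functions $\varphi(x,Y^\e)$ are supported in a fixed bounded set and converge a.e.\ to $\varphi(x,\max(\psi,s))$. The sequence $w^\e$ converges strongly, $u^\e$ and $v^\e$ converge weakly, and $p^\e\tau^\e\to0$ uniformly. With \eqref{shape} and step 4, this gives \eqref{conv}.
\end{proof}

Lemmas \ref{lem24}, \ref{lem31} and \ref{lem43} together prove the main result. For $b(x)=ax$ it contains the convergence theorem of \cite{QYZ}, and extends it to all entropy solutions satisfying \eqref{H}.

\begin{theorem}\label{thm41}
Fix $E_0>1/2$, let the wedge satisfy \eqref{wedge}, and let $P_*$ be its Newton--Busemann pressure \eqref{NB}.
\begin{itemize}
\item[1)] Suppose $b\in C^\infty([0,L])$ and $P_*>0$ on $[0,L]$. For all small $\e=\gamma-1>0$ there is a piecewise $C^1$ entropy solution with a single attached shock $y=s^\e(x)$. These solutions satisfy \eqref{H} and
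\[
\sup_{0<x<L}\big(|P^\e-P_*|+|(s^\e)'-b'|\big)\le C\e,
\]
and the order $\e$ cannot be improved in general. Their densities converge as in \eqref{dens}. The same holds with $L=\infty$ under \eqref{glob}.

\item[2)] For every wedge \eqref{wedge}, every sequence of entropy solutions satisfying \eqref{H} has a subsequence that converges, in the sense of \eqref{conv}, to the measure solution \eqref{mn} of a Newtonian layer.

\item[3)] The layer in {\rm 2)} lies entirely on the wedge if and only if $P_*\ge0$ a.e. In that case the whole sequence converges, and $P^\e\dd x\to P_*\dd x$.

\item[4)] If $P_*\ge0$ a.e.\ on $(0,x_*)$ and $P_*<0$ a.e.\ on $(x_*,L)$, the whole sequence converges. The layer leaves the wedge at $x_*$ along the parabola \eqref{par}, and $P^\e\dd x\to P_*\ind_{(0,x_*)}\dd x$. The whole sequence also converges for every piecewise analytic wedge.
\end{itemize}
\end{theorem}

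\end{document}
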